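\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Isoperimetric inequalities for the P\'olya functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first Dirichlet eigenvalue of a convex domain in $\R^d$, or of a simply connected planar domain, is at most that of the spherical shell with the same volume and torsional rigidity, fixed on its outer sphere and free on its inner one. Equality holds only for balls. The resulting upper bound for the P\'olya functional is exact for balls and increases to the slab value $\pi^2/12$. We apply it to the conjecture of Amato, Nitsch, Trombetti and Villone that balls maximize the product of eigenvalue and torsional rigidity among convex sets of given perimeter. We prove the conjecture in the plane, even for nonconvex Jordan domains, and we disprove it in every dimension $d\ge 1000$.
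\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain with volume $|D|$ and perimeter $P(D)$. Write $\lambda_1(D)$ for its \textbf{first Dirichlet eigenvalue} and $u_D\in H^1_0(D)$ for the solution of $-\Delta u_D=1$. The \textbf{torsional rigidity} is
\begin{equation}\label{eq:T}
T(D)=\int_Du_D=\max_{w\in H^1_0(D)}\int_D\big(2w-|\nabla w|^2\big)=\max_{w\in H_0^1(D)\setminus\{0\}}\frac{(\int_Dw)^2}{\int_D|\nabla w|^2},
\end{equation}
and the \textbf{P\'olya functional} is
\[
F(D)=\frac{\lambda_1(D)T(D)}{|D|}.
\]
One always has $F\le1$ \cite{PS}, and perforated domains show that the constant cannot be lowered \cite{BFNT}. For convex domains, van den Berg, Buttazzo and Pratelli \cite{BBP} conjectured that
\begin{equation}\label{eq:BBP}
\frac{\pi^2}{2(d+1)(d+2)}<F(D)<\frac{\pi^2}{12}.
\end{equation}
Ba\~nuelos and Mariano \cite{BM} proved \eqref{eq:BBP} for triangles and rectangles. It was settled in 2026: by Deng \cite{Deng} in the plane, and in all dimensions by Colbrook \cite{Col} (upper bound) and Zhang and Zhou \cite{ZZ} (both bounds).

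The constants in \eqref{eq:BBP} are approached only by collapsing domains. They do not address a difficulty emphasized in \cite{BM}: symmetrization lowers $\lambda_1$ and raises $T$, so it yields no isoperimetric inequality for the product $\lambda_1T$. The following conjecture asks for such an inequality.

\begin{conjecture}[Amato, Nitsch, Trombetti and Villone \cite{ANTV}]\label{conj}
Among bounded convex domains in $\R^d$ of given perimeter, $\lambda_1(D)T(D)$ is maximized by the ball.
\end{conjecture}

It is proved in \cite{ANTV} that a maximizer exists, that planar maximizers are of class $C^1$, and that in every dimension the ball is a strict local maximizer among nearly spherical sets.

Our main result compares $D$ with a \textbf{shell} $S=\{a<|x|<R\}$, $0\le a<R$. For a shell, $\lambda_1(S)$ and $T(S)$ always refer to the Dirichlet condition on $|x|=R$ and the Neumann condition on $|x|=a$. When $a=0$, the shell is understood to be the ball. By scaling, the quotient
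\[
\Phi_d(\varepsilon)=\frac{\lambda_1(S)T(S)}{|S|}
\]
depends only on $\varepsilon=(a/R)^d\in[0,1)$.

\begin{thm}\label{thm:main}
Let $D$ be a bounded convex domain in $\R^d$, $d\geq2$, or a bounded simply connected domain in $\R^2$.
\begin{enumerate}
\item There is exactly one shell $S$ with $|S|=|D|$ and $T(S)=T(D)$, and
\begin{equation}\label{eq:main1}
\lambda_1(D)\le\lambda_1(S).
\end{equation}
\item Suppose that $D$ is convex or is bounded by a rectifiable Jordan curve. If $S'$ is the shell of volume $|D|$ whose outer sphere has area $P(D)$, then
\begin{equation}\label{eq:main2}
\lambda_1(D)T(D)\le\lambda_1(S')T(S').
\end{equation}
\end{enumerate}
In each case equality holds if and only if $D$ is a ball. Moreover, $\Phi_d$ is strictly increasing, $\Phi_d(0)$ is the value of $F$ on balls, and $\Phi_d(\varepsilon)\to\pi^2/12$ as $\varepsilon\to1$.
\end{thm}

Theorem \ref{thm:main} should be compared with three earlier results.

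First, Kohler-Jobin \cite{KJ} proved that $\lambda_1(D)$ is at least the eigenvalue of the ball with the same torsional rigidity. Inequality \eqref{eq:main1} is a reverse bound with the same case of equality.

Second, Payne and Weinberger \cite{PW} proved in the plane that
\begin{equation}\label{eq:PW}
\lambda_1(D)\le\lambda_1(S'),\qquad T(D)\ge T(S');
\end{equation}
see \cite{BNT} for eigenvalue bounds of this kind on convex sets in higher dimensions. These two inequalities point in opposite directions. Inequality \eqref{eq:main2} shows that the product follows the first one. Combined with the second, it implies the first.

Third, let $B$ be the ball with the same perimeter as $D$. Then \eqref{eq:main2} reads
\[
F(D)\le\Phi_d\Big(1-\frac{|D|}{|B|}\Big)<\frac{\pi^2}{12}.
\]
So the upper constant in \eqref{eq:BBP} is replaced by an increasing function of the isoperimetric deficit, which gives the correct value both for balls and in the limit of slabs.

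In the plane this is enough to prove Conjecture \ref{conj}, without convexity. Let $j_\nu$ denote the first positive zero of the Bessel function $J_\nu$.

\begin{thm}\label{thm:plane}
If $D\subset\R^2$ is bounded by a rectifiable Jordan curve, then
\begin{equation}\label{eq:per}
\lambda_1(D)T(D)\le\frac{j_0^2}{32\pi}\,P(D)^2.
\end{equation}
If $D\subset\R^2$ is any bounded simply connected domain, then
\begin{equation}\label{eq:area}
\lambda_1(D)T(D)^2\le\frac{j_0^2}{64\pi}\,|D|^3.
\end{equation}
In each case equality holds if and only if $D$ is a disc.
\end{thm}

Some topological assumption is needed in \eqref{eq:per}, since perforated discs violate it \cite{ANTV}. Concerning \eqref{eq:area}, balls were known to maximize $\lambda_1T^q$ at fixed volume for all sufficiently large $q$ \cite{BLNP}. For simply connected planar domains, \eqref{eq:area} shows that $q=2$ suffices.

Although the ball is a local maximizer in every dimension, Conjecture \ref{conj} is false in general.

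\begin{thm}\label{thm:high}
For every $d\ge1000$, the convex domain
\[
\Omega_d=\Big\{(x,y)\in\R^{d-1}\times\R:\ |x|^{2(d-1)}+\tfrac34(d-1)^2y^2<1\Big\}
\]
has a strictly larger value of $\lambda_1T$ than the ball with the same perimeter.
\end{thm}

We do not decide Conjecture \ref{conj} for $3\le d\le999$; see Remark \ref{rem:three}.

\subsection{Discussion of method of proof}
As in Kohler-Jobin's work, we use the superlevel sets of $u_D$. Deng \cite{Deng} obtained the constant $\pi^2/12$ by applying P\'olya's inequality $TP^2\ge|D|^3/3$ \cite{P60} to each of these sets. That inequality is not exact for balls, and we use the torsion inequality in \eqref{eq:PW} instead. The key point is that the superlevel sets of the torsion function of a shell are shells with the same hole. This leads to a differential inequality which shells satisfy with equality. It shows that every superlevel set of $u_D$ is at least as rigid as the superlevel set of equal volume in $S$. We convert this into an eigenvalue bound by adapting the test function that Zhang and Zhou \cite{ZZ} built from the slab.

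The domain $\Omega_d$ is a thin coin with a rounded edge. For large $d$ almost all of its volume lies near the edge, and the problem becomes two-dimensional with a weight. A reduction in this spirit was used by de Dios Pont \cite{dD} for the hot spots problem. Here all the estimates are explicit.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects formulas for shells and proves the torsion inequality in \eqref{eq:PW} in the form we need. Theorems \ref{thm:main}, \ref{thm:plane} and \ref{thm:high} are proved in Sections \ref{sec:main}, \ref{sec:plane} and \ref{sec:high}, respectively.

\section{Preliminaries for shells}\label{sec:prelim}

\subsection{Proof set up}
Let $\omega_d$ be the volume of the unit ball, and let
\[
p(s)=d\,\omega_d^{1/d}s^{1-1/d}
\]
be the perimeter of the ball of volume $s$. Fix $V>0$. For $c\ge0$, let $S_c$ be the shell of volume $V$ whose hole has volume $c$. Its outer sphere has area $p(V+c)$.

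We regard radial functions on $S_c$ as functions of $v=\omega_d|x|^d-c\in(0,V)$. Then
\[
\int_{S_c}f^2=\int_0^Vf(v)^2\,dv,\qquad \int_{S_c}|\nabla f|^2=\int_0^Vp(v+c)^2f'(v)^2\,dv.
\]
The torsion function of $S_c$ has derivative $-v/p(v+c)^2$. Hence
\begin{equation}\label{eq:tau}
T(S_c)=\tau_c(V),\qquad\text{where}\quad \tau_c(v)=\int_0^v\frac{s^2}{p(s+c)^2}\,ds.
\end{equation}

Let $\varphi$ be a positive first eigenfunction of $S_c$. It is radial and $\varphi(V)=0$. Put
\[
\psi(v)=\int_0^v\varphi(s)\,ds,\qquad h(v)=\frac{\psi(v)}{v}.
\]
Integrating the eigenvalue equation once gives $-p(v+c)^2\varphi'=\lambda_1(S_c)\psi$. So $\varphi$ is strictly decreasing. Its running average $h$ is therefore bounded and positive, with $h'<0$ on $(0,V)$. An integration by parts gives
\begin{equation}\label{eq:identity}
\int_0^Vh^2\tau_c'\,dv=\int_0^V\frac{\psi^2}{p(v+c)^2}\,dv=-\frac1{\lambda_1(S_c)}\int_0^V\psi\varphi'\,dv=\frac1{\lambda_1(S_c)}\int_0^V\varphi^2\,dv.
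\end{equation}

\subsection{Preliminary estimates}

\begin{lem}\label{lem:mono}
If $0\le c<b$ and $0<v<V$, then
\[
\tau_c(v)>\tau_b(v),\qquad \frac{\tau_c(v)}{\tau_c(V)}>\frac{\tau_b(v)}{\tau_b(V)}.
\]
\end{lem}

\begin{proof}
The quotient $\tau_c'(s)/\tau_b'(s)=\big((s+b)/(s+c)\big)^{2-2/d}$ exceeds $1$ and is strictly decreasing in $s$. The same is then true of its weighted running average $\tau_c(v)/\tau_b(v)$.
\end{proof}

The next lemma is the torsion inequality of Payne and Weinberger. We include the proof because we need it for convex sets in $\R^d$ and for disconnected planar sets.

\begin{lem}\label{lem:PW}
Let $U$ be one of the following:
\begin{enumerate}
\item[(a)] a bounded convex domain in $\R^d$;
\item[(b)] a finite union of analytic Jordan domains in $\R^2$ with disjoint closures;
\item[(c)] a planar domain bounded by a rectifiable Jordan curve.
\end{enumerate}
Define $c\ge0$ by $P(U)=p(|U|+c)$. Then $T(U)\ge\tau_c(|U|)$.
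\end{lem}

\begin{proof}
Define $R$ by $\omega_dR^d=|U|+c$, and let $\delta_0\le R$ be the inradius of $U$. Put $U^\delta=\{x\in U:\operatorname{dist}(x,\partial U)>\delta\}$ and $A(\delta)=|U^\delta|$. By the coarea formula, $A$ is absolutely continuous. In cases (a) and (b),
\begin{equation}\label{eq:parallel}
-A'(\delta)\le d\,\omega_d(R-\delta)^{d-1}\qquad\text{for a.e. }\delta\in(0,\delta_0).
\end{equation}
Indeed, in case (a) we have $-A'(\delta)=P(U^\delta)$ and $U^\delta+\delta B_1\subset U$. Also $P^{1/(d-1)}$ is monotone and superadditive under Minkowski addition of convex bodies \cite[Section 7.4]{Sch}. This gives \eqref{eq:parallel}. In case (b) we use Sz.-Nagy's theorem \cite{Nagy}: a component of perimeter $L$ contributes at most $L-2\pi\delta$ to $-A'(\delta)$, for a.e.\ $\delta$ below its inradius. Above its inradius it contributes nothing. Summing over the components gives \eqref{eq:parallel}.

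Integrating \eqref{eq:parallel} gives $A(\delta)+c\ge\omega_d(R-\delta)^d$, and therefore $-A'\le p(A+c)$. Let $w(x)=g(\operatorname{dist}(x,\partial U))$, where $g(0)=0$ and $g'=A/p(A+c)$. Then
\[
\int_U|\nabla w|^2=\int_0^{\delta_0}\frac{A^2\,(-A')}{p(A+c)^2}\,d\delta=\tau_c(|U|),\qquad
\int_Uw=\int_0^{\delta_0}\frac{A^2}{p(A+c)}\,d\delta\ge\tau_c(|U|).
\]
The claim follows from \eqref{eq:T}.

In case (c), apply case (b) to the images of the discs $\{|z|<r\}$ under a Riemann map of $U$, and let $r\to1$. These domains lie in $U$, and their areas and perimeters converge to those of $U$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: comparison with shells}\label{sec:main}

Let $D$ be as in Theorem \ref{thm:main}, and set $V=|D|$, $u=u_D$ and $M=\max u$. The function $u$ is analytic in $D$, is continuous on $\overline D$, and vanishes on $\partial D$. For $0\le t\le M$ put
\[
U_t=\{u>t\},\qquad \mu(t)=|U_t|.
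\]
Since $\Delta u=-1$, we have $\nabla u\ne0$ almost everywhere. By the coarea formula, $\mu$ is an absolutely continuous, strictly decreasing map of $[0,M]$ onto $[0,V]$. For a.e.\ $t$, the number $t$ is a regular value of $u$ and
\begin{equation}\label{eq:flux}
\int_{\partial U_t}|\nabla u|=\mu(t),\qquad \int_{\partial U_t}\frac1{|\nabla u|}=-\mu'(t).
\end{equation}

Lemma \ref{lem:PW} applies to $U_t$ for every regular value $t\in(0,M)$. If $D$ is convex, then $\sqrt u$ is concave \cite{Ken}, so $U_t$ is convex. Suppose instead that $D$ is planar and simply connected. The interior of any Jordan curve in $U_t$ lies in $D$, and hence in $U_t$ by the minimum principle. So $U_t$ is a finite union of analytic Jordan domains with disjoint closures.

The torsion function of $U_t$ is $u-t$. We define the \textbf{torsion profile} $\tau_D$ on $[0,V]$ by
\[
\tau_D(\mu(t))=T(U_t)=\int_t^M\mu(s)\,ds.
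\]
In particular $\tau_D(V)=T(D)$. The torsion profile of the shell $S_c$ is $\tau_c$.

\begin{prop}\label{prop:profile}
If $T(D)=\tau_c(V)$, then $\tau_D\ge\tau_c$ on $[0,V]$. If $\tau_D\equiv\tau_c$, then $D$ is a ball.
\end{prop}

\begin{proof}
The function $\Theta(t)=T(U_t)-\tau_c(\mu(t))$ is absolutely continuous, and $\Theta(0)=0$. By \eqref{eq:flux} and the Cauchy--Schwarz inequality, $P(U_t)^2\le-\mu\mu'$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:ode}
\Theta'(t)=-\mu+\frac{\mu^2\,(-\mu')}{p(\mu+c)^2}\ge\mu\Big(\frac{P(U_t)^2}{p(\mu+c)^2}-1\Big).
\end{equation}
If $t$ is a regular value with $P(U_t)<p(\mu(t)+c)$, then Lemmas \ref{lem:PW} and \ref{lem:mono} give $\Theta(t)>0$. Therefore
\begin{equation}\label{eq:sign}
P(U_t)\ge p(\mu(t)+c)\qquad\text{for a.e. $t$ with }\Theta(t)\le0.
\end{equation}
By \eqref{eq:ode} and \eqref{eq:sign}, $\Theta'\ge0$ a.e.\ on $\{\Theta\le0\}$. Since $\Theta(0)=0$, it follows that $\Theta\ge0$.

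Suppose that $\Theta\equiv0$. Then \eqref{eq:sign} forces equality in \eqref{eq:ode} for a.e.\ $t$. For such a $t$ there is equality in the Cauchy--Schwarz inequality, so $|\nabla u|$ is constant on $\partial U_t$. By Serrin's theorem \cite{Ser}, each component of $U_t$ is a ball. On one such ball, $u=C-|x-x_0|^2/(2d)$ for some $C$ and $x_0$. By analyticity this formula holds throughout $D$. Since $u$ vanishes on $\partial D$, the domain $D$ is a ball.
\end{proof}

The next proposition shows that the normalized profile controls the product $\lambda_1T$.

\begin{prop}\label{prop:test}
Let $c\ge0$, and suppose that
\begin{equation}\label{eq:hyp}
\frac{\tau_D(v)}{T(D)}\ge\frac{\tau_c(v)}{\tau_c(V)}\qquad\text{for all }v\in[0,V].
\end{equation}
Then $\lambda_1(D)T(D)\le\lambda_1(S_c)T(S_c)$. The inequality is strict unless equality holds in \eqref{eq:hyp} for all $v$.
\end{prop}

\begin{proof}
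Let $\varphi,\psi,h$ be the functions attached to $S_c$ in Section \ref{sec:prelim}. Define
\[
w=g(u)\in H_0^1(D),\qquad g(t)=\int_0^th(\mu(s))\,ds.
\]
By the coarea formula and \eqref{eq:flux},
\[
E:=\int_D|\nabla w|^2=\int_0^Mh(\mu(t))^2\mu(t)\,dt.
\]
The map $x\mapsto\mu(u(x))$ carries Lebesgue measure on $U_t$ to Lebesgue measure on $(0,\mu(t))$. Thus $f=\varphi(\mu(u))$ satisfies $\int_Df^2=\int_0^V\varphi^2$ and $\int_{U_t}f=\psi(\mu(t))$. Consequently
\[
\int_Dwf=\int_0^Mg'(t)\,\psi(\mu(t))\,dt=E.
\]
The Cauchy--Schwarz inequality gives $E^2\le\int_Dw^2\int_0^V\varphi^2$, and so
\begin{equation}\label{eq:dual}
\lambda_1(D)\le\frac{E}{\int_Dw^2}\le\frac1E\int_0^V\varphi^2\,dv.
\end{equation}

Next write $h(\mu(t))^2=h(V)^2+\int_{\mu(t)}^V(-h^2)'\,dv$, and recall that $(-h^2)'>0$. Fubini's theorem, \eqref{eq:hyp} and \eqref{eq:identity} give
\begin{align*}
E&=h(V)^2T(D)+\int_0^V(-h^2)'\,\tau_D\,dv\\
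&\ge\frac{T(D)}{\tau_c(V)}\Big(h(V)^2\tau_c(V)+\int_0^V(-h^2)'\,\tau_c\,dv\Big)\\
&=\frac{T(D)}{\tau_c(V)}\int_0^Vh^2\tau_c'\,dv
=\frac{T(D)}{\lambda_1(S_c)T(S_c)}\int_0^V\varphi^2\,dv.
\end{align*}
Both sides of \eqref{eq:hyp} are continuous, so this inequality is strict unless they coincide. Inserting it in \eqref{eq:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part (1).} The function $c\mapsto\tau_c(V)$ is continuous and strictly decreasing, and it tends to $0$ as $c\to\infty$. By Saint-Venant's inequality \cite{PS}, $T(D)\le\tau_0(V)$. Hence there is exactly one $c\ge0$ with $T(S_c)=T(D)$. Proposition \ref{prop:profile} gives \eqref{eq:hyp} for this $c$, and Proposition \ref{prop:test} gives \eqref{eq:main1}. If equality holds, then $\tau_D\equiv\tau_c$, so $D$ is a ball.

\textbf{Part (2).} Write $S'=S_b$, so that $P(D)=p(V+b)$. By Lemma \ref{lem:PW}, $\tau_c(V)=T(D)\ge\tau_b(V)$, and hence $c\le b$. Proposition \ref{prop:profile} and Lemma \ref{lem:mono} give
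\[
\frac{\tau_D(v)}{T(D)}\ge\frac{\tau_c(v)}{\tau_c(V)}\ge\frac{\tau_b(v)}{\tau_b(V)}.
\]
Proposition \ref{prop:test}, applied with $b$ in place of $c$, gives \eqref{eq:main2}. Equality again forces $\tau_D\equiv\tau_c$, so $D$ is a ball. Conversely, if $D$ is a ball then $b=c=0$, and both \eqref{eq:main1} and \eqref{eq:main2} are equalities.

\textbf{Properties of $\Phi_d$.} The proof of Proposition \ref{prop:test} applies unchanged when $D$ is a shell with the mixed boundary conditions. Indeed, \eqref{eq:flux} still holds with $\partial U_t$ replaced by $\{u=t\}$, and $g(u)$ vanishes on the outer sphere. Lemma \ref{lem:mono} therefore gives
\[
\lambda_1(S_c)T(S_c)<\lambda_1(S_b)T(S_b)\qquad\text{whenever } 0\le c<b.
\]
Since $\varepsilon=c/(V+c)$, the function $\Phi_d$ is strictly increasing. Finally, as $c\to\infty$ we have $p(v+c)/p(c)\to1$ uniformly on $[0,V]$. The Rayleigh quotient and \eqref{eq:tau} then give
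\[
\frac{\lambda_1(S_c)}{p(c)^2}\to\frac{\pi^2}{4V^2},\qquad p(c)^2\,T(S_c)\to\frac{V^3}{3}.
\]
Hence $\Phi_d(\varepsilon)\to\pi^2/12$ as $\varepsilon\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}: the disc is optimal}\label{sec:plane}

Let $A_\varepsilon=\{\sqrt\varepsilon<|x|<1\}\subset\R^2$, regarded as a shell. It has area $\pi(1-\varepsilon)$. By \eqref{eq:tau}, $T(A_\varepsilon)=\frac\pi8\theta(\varepsilon)$, where
\begin{equation}\label{eq:theta}
\theta(\varepsilon)=2\int_0^{1-\varepsilon}\frac{s^2\,ds}{s+\varepsilon}=1-4\varepsilon+3\varepsilon^2+2\varepsilon^2\log\frac1\varepsilon.
\end{equation}
The unit disc has $\lambda_1T=\pi j_0^2/8$. We use the standard values
\[
5.783<j_0^2<5.784,\qquad 0.2695<N:=J_1(j_0)^2<0.27.
\]

\begin{lem}\label{lem:annulus}
For $0<\varepsilon<1$ we have $\lambda_1(A_\varepsilon)T(A_\varepsilon)<\pi j_0^2/8$.
\end{lem}

\begin{proof}
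\underline{Case 1: $\varepsilon\ge1/8$.} By Theorem \ref{thm:main},
\[
\lambda_1(A_\varepsilon)T(A_\varepsilon)=\pi(1-\varepsilon)\Phi_2(\varepsilon)<\pi\cdot\frac78\cdot\frac{\pi^2}{12}<0.72\,\pi<\frac{\pi j_0^2}8.
\]

\underline{Case 2: $\varepsilon<1/8$.} We use the test function $J_0(j_0|x|)$ and the variable $s=|x|^2$. Recall that
\[
\int_0^1J_0(j_0\sqrt s)^2\,ds=\int_0^1J_1(j_0\sqrt s)^2\,ds=N.
\]
Let $0\le s\le1/8$ and $z=j_0\sqrt s$, so that $z^2<0.73$. The alternating power series of $J_0$ and $J_1$ give
\[
0<J_0(z)\le1-\frac{z^2}4+\frac{z^4}{64}\le1-1.37s,\qquad J_1(z)\ge\frac z2\Big(1-\frac{z^2}8\Big)\ge0.45z.
\]
Hence $J_0(z)^2\le1-2.4s$ and $J_1(z)^2\ge s$. It follows that
\[
\lambda_1(A_\varepsilon)\le j_0^2\,\frac{N-\int_0^\varepsilon J_1(j_0\sqrt s)^2\,ds}{N-\int_0^\varepsilon J_0(j_0\sqrt s)^2\,ds}\le j_0^2\,\frac{N-\varepsilon^2/2}{N-\varepsilon+1.2\varepsilon^2}.
\]
By \eqref{eq:theta}, $\theta>1/2$ in this range. So it suffices to show that $N\theta-\varepsilon^2/4<N-\varepsilon+1.2\varepsilon^2$. The right side minus the left side equals
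\[
\varepsilon\Big[4N-1-\varepsilon\Big(2N\log\frac1\varepsilon+3N-1.45\Big)\Big]\ge\varepsilon\Big[0.078-0.54\,\varepsilon\Big(\log\frac1\varepsilon-1\Big)\Big].
\]
This is positive, because $\varepsilon(\log\frac1\varepsilon-1)\le e^{-2}$ and $0.54\,e^{-2}<0.074$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Both inequalities are scale invariant, and both are equalities for discs. Suppose that $D$ is not a disc.

For \eqref{eq:per}, scale $D$ so that $P(D)=2\pi$. Then $S'=A_\varepsilon$ for some $\varepsilon\in[0,1)$. Theorem \ref{thm:main}(2) and Lemma \ref{lem:annulus} give
\[
\lambda_1(D)T(D)<\lambda_1(A_\varepsilon)T(A_\varepsilon)\le\frac{\pi j_0^2}{8}=\frac{j_0^2}{32\pi}P(D)^2.
\]

For \eqref{eq:area}, scale $D$ so that the shell in Theorem \ref{thm:main}(1) is some $A_\varepsilon$. In the same way, $\lambda_1(D)T(D)<\pi j_0^2/8$. For $0\le s\le1-\varepsilon$ we have $s/(s+\varepsilon)\le1-\varepsilon$, so \eqref{eq:theta} gives $\theta(\varepsilon)\le(1-\varepsilon)^3$. That is, $T(D)\le|D|^3/(8\pi^2)$. Multiplying the two estimates proves \eqref{eq:area} with strict inequality.
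\end{proof}

\begin{rem}\label{rem:three}
Lemma \ref{lem:annulus} has no analogue in $\R^3$. For $S=\{a<|x|<1\}$ and the unit ball $B$, one finds
\[
\frac{\lambda_1(S)T(S)}{\lambda_1(B)T(B)}=\frac{k^2}{\pi^2}\,(1-5a^3+9a^5-5a^6),\qquad\text{where } k(1-a)+\arctan(ka)=\pi.
\]
As $a\to0$, this equals $1+(2\pi^2/3-5)a^3+o(a^3)$, which exceeds $1$. Thus Theorem \ref{thm:main} alone cannot settle Conjecture \ref{conj} for $d=3$. A numerical evaluation, which is not used in any proof, suggests that the maximum of this quotient is only about $1.01$.
\end{rem}

\section{Proof of Theorem \ref{thm:high}: the ball is not optimal in high dimensions}\label{sec:high}

We use the bounds of Qu and Wong \cite{QW}. After rounding the constants, they state that for $\nu>0$
\begin{equation}\label{eq:QW}
\nu+1.855\,\nu^{1/3}<j_\nu<\nu+1.856\,\nu^{1/3}+1.034\,\nu^{-1/3}.
\end{equation}
Throughout this section $d\ge1000$, $m=d-1$, and $B$ is the unit ball of $\R^d$.

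\begin{lem}\label{lem:ball}
We have $\lambda_1(B)T(B)/P(B)<0.264/d$.
\end{lem}

\begin{proof}
Let $\nu=d/2-1\ge499$. Since $\lambda_1(B)=j_\nu^2$, $T(B)=\omega_d/(d(d+2))$ and $P(B)=d\omega_d$, we must show that $j_\nu^2<0.264\,d(d+2)$. By \eqref{eq:QW},
\[
j_\nu<\nu+1.856\,\nu^{1/3}+0.14<1.0276\,(\nu+1.49).
\]
The second inequality holds at $\nu=499$, where the two sides are less than $513.9$ and greater than $514.3$, respectively. It persists for larger $\nu$ because the right side has the larger derivative. Finally, $d(d+2)=4(\nu+1)(\nu+2)>4(\nu+1.49)^2$ and $1.0276^2/4<0.264$.
\end{proof}

\begin{lem}\label{lem:coin}
We have $P(\Omega_d)<1.0001\,\pi\omega_m$ and $\lambda_1(\Omega_d)T(\Omega_d)/P(\Omega_d)>0.264/d$.
\end{lem}

\begin{proof}
Put $b=2/(\sqrt3\,m)$, and introduce
\[
s=|x|^m,\qquad \eta=y/b,\qquad \sigma=\sqrt{1-\eta^2}.
\]
Then $\Omega_d=\{|\eta|<1,\ s<\sigma\}$. For functions of $|x|$ and $y$, the volume element is $\omega_mb\,ds\,d\eta$.

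\textbf{Eigenvalue.} The domain lies in the cylinder $\{|x|<1,\ |y|<b\}$, and $j_{m/2-1}>m/2$ by \eqref{eq:QW}. Hence
\begin{equation}\label{eq:coin1}
\lambda_1(\Omega_d)\ge j_{m/2-1}^2+\frac{\pi^2}{4b^2}>m^2\Big(\frac14+\frac{3\pi^2}{16}\Big).
\end{equation}

\textbf{Torsional rigidity.} Let $w=\sigma(\sigma-s)$. This function vanishes on $\partial\Omega_d$, and it has bounded gradient, since
\[
|\nabla_xw|=m\sigma s^{1-1/m},\qquad |\partial_yw|=\frac{|\eta|}{b}\Big(2-\frac s\sigma\Big).
\]
Integrating first in $s$ gives
\begin{align*}
\int_{\Omega_d}w&=\frac{\omega_mb}2\int_{-1}^1\sigma^3\,d\eta=\frac{3\pi}{16}\,\omega_mb,\\
\int_{\Omega_d}|\partial_yw|^2&=\frac{7\omega_m}{3b}\int_{-1}^1\eta^2\sigma\,d\eta=\frac{7\pi}{32}\,\omega_mbm^2,\\
\int_{\Omega_d}|\nabla_xw|^2&=\frac{\omega_mbm^2}{3-2/m}\int_{-1}^1\sigma^{5-2/m}\,d\eta.
\end{align*}
By convexity, $\sigma^{5-2/m}\le(1-\frac2m)\sigma^5+\frac2m\sigma^4$. The integrals of $\sigma^5$ and $\sigma^4$ over $(-1,1)$ are $5\pi/16$ and $16/15$. Therefore
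\[
\int_{\Omega_d}|\nabla_xw|^2\le\frac{5\pi}{48}\,\omega_mbm^2\Big(1+\frac{0.67}m\Big)\Big(1+\frac{0.18}m\Big)\le\frac{5\pi}{48}\,\omega_mbmd.
\]
Thus $\int_{\Omega_d}|\nabla w|^2\le\frac{31\pi}{96}\omega_mbmd$, and \eqref{eq:T} gives
\begin{equation}\label{eq:coin2}
T(\Omega_d)\ge\frac{27}{248}\,\frac{\pi\omega_mb}{md}=\frac{27}{248}\cdot\frac2{\sqrt3}\cdot\frac{\pi\omega_m}{m^2d}.
\end{equation}

\textbf{Perimeter.} With $r=|x|$, the area element of this hypersurface of revolution is $m\omega_mr^{m-1}\sqrt{dr^2+dy^2}$. Parametrizing the profile by $s=\cos\alpha$, $\eta=\sin\alpha$, we obtain
\[
P(\Omega_d)=\omega_m\int_{-\pi/2}^{\pi/2}\Big(\sin^2\alpha+\frac43\cos^{4-2/m}\alpha\Big)^{1/2}d\alpha.
\]
On this interval the mean values of $\cos^4\alpha$ and $\cos^3\alpha$ are $3/8$ and $4/(3\pi)$. By the same convexity inequality, the mean value of $\cos^{4-2/m}\alpha$ is at most $3/8+0.1/m$. The Cauchy--Schwarz inequality then gives
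\begin{equation}\label{eq:coin3}
P(\Omega_d)\le\pi\omega_m\Big(1+\frac{0.14}m\Big)^{1/2}<1.0001\,\pi\omega_m.
\end{equation}

Combining \eqref{eq:coin1}, \eqref{eq:coin2} and \eqref{eq:coin3}, we find
\[
d\,\frac{\lambda_1(\Omega_d)T(\Omega_d)}{P(\Omega_d)}>\frac1{1.0001}\Big(\frac14+\frac{3\pi^2}{16}\Big)\frac{27}{248}\cdot\frac2{\sqrt3}=0.26404\ldots>0.264.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
The domain $\Omega_d$ is convex, being a sublevel set of a convex function. Since $(1-t^2)^{m/2}\ge1/2$ for $|t|\le m^{-1/2}$, Lemma \ref{lem:coin} gives
\[
P(B)=d\,\omega_m\int_{-1}^1(1-t^2)^{m/2}\,dt\ge\sqrt m\,\omega_m>P(\Omega_d).
\]
So the ball $B_R$ with the same perimeter as $\Omega_d$ has radius $R<1$. The quotient $\lambda_1T/P$ is homogeneous of degree one under dilations. By Lemmas \ref{lem:ball} and \ref{lem:coin},
\[
\frac{\lambda_1(B_R)T(B_R)}{P(B_R)}<\frac{0.264\,R}{d}<\frac{\lambda_1(\Omega_d)T(\Omega_d)}{P(\Omega_d)}.
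\]
The two denominators on the outside are equal, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANTV} V. Amato, C. Nitsch, C. Trombetti and F. Villone, \emph{On some functionals involving torsional rigidity, principal eigenvalue and perimeter}, arXiv:2601.09592.

\bibitem{BM} R. Ba\~nuelos and P. Mariano, \emph{On a conjecture of a P\'olya functional for triangles and rectangles}, arXiv:2406.01778.

\bibitem{BBP} M. van den Berg, G. Buttazzo and A. Pratelli, \emph{On relations between principal eigenvalue and torsional rigidity}, Commun. Contemp. Math. 23 (2021), 2050093.

\bibitem{BFNT} M. van den Berg, V. Ferone, C. Nitsch and C. Trombetti, \emph{On P\'olya's inequality for torsional rigidity and first Dirichlet eigenvalue}, Integral Equations Operator Theory 86 (2016), 579--600.

\bibitem{BNT} B. Brandolini, C. Nitsch and C. Trombetti, \emph{An upper bound for nonlinear eigenvalues on convex domains by means of the isoperimetric deficit}, Arch. Math. 94 (2010), 391--400.

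\bibitem{BLNP} D. Bucur, J. Lamboley, M. Nahon and R. Prunier, \emph{Sharp quantitative stability of the Dirichlet spectrum near the ball}, arXiv:2304.10916.

\bibitem{Col} M. J. Colbrook, \emph{The sharp upper constant for the eigenvalue--torsion product on convex domains}, manuscript (2026), as cited in \cite{ZZ}.

\bibitem{dD} J. de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.

\bibitem{Deng} Z. Deng, \emph{A proof of a conjecture on a P\'olya functional}, arXiv:2609.13221.

\bibitem{Ken} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{KJ} M.-T. Kohler-Jobin, \emph{Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique I}, Z. Angew. Math. Phys. 29 (1978), 757--766.

\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. 2 (1961), 210--216.

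\bibitem{P60} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{QW} C. K. Qu and R. Wong, \emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$}, Trans. Amer. Math. Soc. 351 (1999), 2833--2859.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Ser} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Nagy} B. Sz.-Nagy, \emph{\"Uber Parallelmengen nichtkonvexer ebener Bereiche}, Acta Sci. Math. (Szeged) 20 (1959), 36--47.

\bibitem{ZZ} W. Zhang and Q. Zhou, \emph{Sharp bounds for the P\'olya functional on convex domains}, arXiv:2612.37164.

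\end{thebibliography}

\end{document}
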